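\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Universal Charge and Spin Response Requires a Large Entropy or a Long Correlation Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin response $\chi''\propto\tanh(\omega/2T)$ and the conductivity $\sigma\propto(1-e^{-\omega/T})/\omega$ of the doped $t$-$J$ model have been linked, on numerical evidence, to a large entropy. We prove that this link is forced whenever thermal correlations are short-ranged. Consider any translation-invariant lattice model with finite-range interactions and finitely many states per site. If its spin or current spectrum at $\omega<T$ is bounded below by any power of $T$, its entropy per site is at least $\xi^{-d}$ up to logarithms, where $\xi$ is the correlation length of the purified Gibbs state. In the plane, bounded $\xi$ implies $s\gtrsim1/\ln^4(1/T)$. The power of $\xi$ is optimal. Conversely, a large entropy with short $\xi$ forces low-frequency weight in some local response.
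\end{abstract}

\maketitle

In the normal state of the cuprates, temperature appears to be the only scale of the slow spin and charge fluctuations \cite{keimer,michon23}. The marginal Fermi liquid (MFL) phenomenology \cite{varma} describes them by a spectrum which scales with $\omega/T$ and hardly depends on momentum. Such fluctuations are critical in time but not in space. It is a long-standing question what this combination implies for the thermodynamics of a clean system.

The system we have in mind is the planar $t$-$J$ model of a doped antiferromagnet,
\begin{equation}
H=-t\sum_{\langle xy\rangle\alpha}(c^\dagger_{x\alpha}c_{y\alpha}+\text{H.c.})
+J\sum_{\langle xy\rangle}\Big(\vec S_x\cdot\vec S_y-\frac{n_xn_y}{4}\Big)-\mu\sum_xn_x ,
\end{equation}
with double occupancy excluded. Only the following properties will be used. The lattice is periodic, with $N=L^d$ sites and $\nu$ states per site. Further, $H=\sum_xh_x$, where the $h_x$ are translates of one operator, act within distance 1 of $x$ (in the maximum norm), and obey $\|h_x\|\le W$. Longer finite ranges are covered by enlarging the unit cell. We put $\hbar=k_B=1$, $\beta=1/T$ and $\rho=e^{-\beta H}/Z$. The entropy density $s(T)=-N^{-1}\Tr\rho\ln\rho$ is nondecreasing in $T$. Temperatures are always compared at the same $\mu$.

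Jakli\v c and Prelov\v sek \cite{jp} found on clusters of 16--20 sites that at intermediate doping
\begin{equation}
\chi_L''(\omega)\simeq\bar S_0\tanh\frac{\omega}{2T},\qquad
\sigma(\omega)\simeq C_0\,\frac{1-e^{-\beta\omega}}{\omega},
\label{jp}
\end{equation}
and attributed both forms to the large entropy of this regime, in which the correlation length is short. The present status is as follows: (i) $\omega/T$ scaling of this type has been followed over several decades in a cluster approximation to the Hubbard model \cite{pelz}, and a flat current spectrum has been extracted from optical data \cite{heumen}; (ii) it occurs together with an extensive entropy in models solvable for infinitely many flavors \cite{sy,cwbs}; (iii) Jensen {\it et al.} \cite{jensen} gave a scaling argument that local criticality entails a singular density of states. Closest to our result, Chowdhury {\it et al.} \cite{cwbs} argued from the levels of a correlation volume that it brings an anomalous entropy and generically cannot survive to $T=0$. The arguments in (iii) are heuristic, and we know of no proof for a general lattice model. Known rigorous relations \cite{bc} bound the entanglement by thermodynamic data and do not involve the response.

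In this Letter we prove the connection, without any approximation. We show that (i) a single inequality bounds the entropy from below in terms of the local response and the correlation length, (ii) if correlations stay short-ranged, either form in Eq.~(\ref{jp}), or any other power law, forces an entropy which exceeds every power of $T$, and (iii) conversely, such an entropy forces a slow local response.

Let us begin with the spin response. With $S_L(\omega)=\text{Re}\int_0^\infty dt\,e^{i\omega t}\langle S^z_x(t)S^z_x\rangle$ and $\bar S(\omega)=S_L(\omega)+S_L(-\omega)$ one has $\chi_L''=\tanh(\omega/2T)\,\bar S(\omega)$. As is customary \cite{randeria}, we measure the slow part of a Hermitian operator $O$ by its autocorrelation at imaginary time $\beta/2$,
\begin{equation}
g(O)=\Tr(\rho^{1/2}O\rho^{1/2}O)-\langle O\rangle^2 .
\end{equation}
Inserting eigenstates of $H$ gives
\begin{equation}
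g(S^z_x)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\bar S(\omega)\,d\omega}{\cosh(\omega/2T)}\ \ge\ \frac{\bar S_0T}{4},
\label{gspin}
\end{equation}
where from now on $\bar S_0$ denotes the mean of $\bar S(\omega)$ over $0<\omega<T$.

The correlation length has to cover all channels, including operators displaced in imaginary time. We therefore add to the physical layer $P$ a mirror layer $M$, and use the thermofield double $\Psi=\rho^{1/2}\Omega$. Here $\Omega$ is the product of maximally entangled pairs, one for each site and its mirror site, normalized so that $\langle\Omega|O|\Omega\rangle=\Tr O$. Every $O$ on $P$ has an image $\bar O$ on the corresponding mirror sites, defined by $\bar O\Omega=O\Omega$. It has the same norm, is Hermitian if $O$ is, and
\begin{equation}
\langle\Psi|O'\bar O|\Psi\rangle=\Tr(\rho^{1/2}O'\rho^{1/2}O).
\label{mirror}
\end{equation}
For $A\subset P$ let $\bar A$ be its image, $\hat A=A\bar A$, and $A^c=P\setminus A$. Reduced states are written $\Psi_A$, von Neumann entropies $\cS$, and mutual informations $I$. Let $Q_a$ be the cube $|x|\le a$. In the spirit of Ref.~\cite{wolf}, we call $\xi\ge1$ a correlation length at temperature $T$ if, in the state $\Psi$,
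\begin{equation}
I\big(\hat Q_a:\widehat{Q^c_{a+r}}\big)\le|Q_a|^2e^{-r/\xi}
\quad\text{for all integers }a\ge0,\ r\ge\xi .
\label{xi}
\end{equation}
Any larger number then qualifies too, and $\xi=L$ always does. Thus Eq.~(\ref{xi}) is a definition and does not restrict the model.

{\it Theorem.} Let $\xi$ be a correlation length at temperature $T$. Let $O$ be Hermitian, even in the fermion operators and supported in $|x|\le\xi$, with $\|O\|\le1$ and $g(O)\ge g>0$. Put
\begin{equation}
\lambda=1+\ln(1/g),\qquad\Lambda=\lambda+\ln[\xi(2+\beta W)],\qquad R=\kappa_0\,\xi\lambda\Lambda ,
\end{equation}
where the constant $\kappa_0$ depends only on $d$ and $\nu$. Then for $L\ge R$
\begin{equation}
s(10^3\lambda T)\ \ge\ R^{-d}.
\label{main}
\end{equation}

The essential point is that the weight $g$ enters only through its logarithm. By Eq.~(\ref{gspin}), a fraction of order $\bar S_0T$ of the spin spectrum is slow, which suggests merely $s\sim\bar S_0T$. Equation~(\ref{main}) gives an entropy of order one for each volume $R^d$.

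Why is a small weight enough? It represents a weak correlation between $P$ and $M$. If the entropy is small, this correlation can be amplified until it yields a localized excitation which is easy to detect and costs a free energy of order $\lambda T$. Translation invariance then supplies a dense gas of these excitations. We carry this out in five steps.

We need four standard facts \cite{wilde}. In them $D$ is the relative entropy, $f=\|\sqrt{\tau_1}\sqrt{\tau_2}\|_1$ is the fidelity, and $\kappa$ stands, here and below, for constants depending only on $d$ and $\nu$.
(F1) Strong subadditivity, $I(A:B|E)\ge0$. By the chain rule, $I(A:B|E)$ cannot decrease when $A$ or $B$ is enlarged. If $ABE$ is pure, $I(A:B|E)=I(A:B)$.
(F2) $\|\tau_1-\tau_2\|_1^2\le2D(\tau_1\|\tau_2)$, and $2-2f$ is bounded both by $D(\tau_1\|\tau_2)$ and by $\|\tau_1-\tau_2\|_1$.
(F3) Uhlmann's theorem: two purifications can be brought to squared distance $2-2f$ by an isometry from the smaller purifying system into the larger, which is a unitary if the two systems coincide.
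(F4) The Alicki--Fannes bound \cite{af}: the conditional entropies $\cS(A|B)$ of $\tau_1$ and $\tau_2$ differ by at most $\kappa|A|\,\|\tau_1-\tau_2\|_1^{1/2}$, whatever the size of $B$.

For fermions, tensor products are graded and all our states and operators are even. Each fact involves at most three groups of sites, which can be made consecutive in a Jordan--Wigner ordering, so it remains valid (see also Ref.~\cite{am}). The isometry in (F3) comes from the polar decomposition of an even operator and can be taken even.

To fix the scales, put
\begin{equation}
r=\lceil K\xi\Lambda\rceil,\quad b=\lceil3\lambda\rceil r,\quad
\epsilon(u)=70g^{-2}|Q_b|e^{-u/2\xi},\quad\delta=10^{-2}.
\end{equation}
Each of $1/g$, $\xi$, $\lambda$, $\Lambda$ and $2+\beta W$ is at most $e^\Lambda$, while $b\le8K\xi\lambda\Lambda$ and $e^{-r/2\xi}\le e^{-K\Lambda/2}$. We can therefore choose $K=K(d,\nu)\ge2$ such that
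\begin{equation}
\epsilon(r)\le\delta^2,\qquad\kappa_1(2+\beta W)\,b^d\epsilon(r)^{1/4}\le1 ,
\label{choice}
\end{equation}
where $\kappa_1(d,\nu)$ is the constant in Eq.~(\ref{tail}) below. We take $\kappa_0=64\cdot10^5K$, so that $R\ge10^5\cdot8b$. Translates of $Q_b$ on a grid of spacing $4b$ will be called cells. There are $m=\lfloor L/4b\rfloor^d\ge N(8b)^{-d}$ of them, at mutual distances larger than $r$. If $s(T)\ge10^{-5}(8b)^{-d}$, Eq.~(\ref{main}) holds by monotonicity, so we assume the opposite.

(a) {\it A cube is correlated only with the shell around it.} Denote the cells by $A_1,\dots,A_m$. The chain rule, translation invariance and Eq.~(\ref{xi}) give
\begin{align}
2Ns(T)=I(P:M)&\ge\sum_jI(A_j:M|A_1\dots A_{j-1})\nonumber\\
&\ge\sum_j\big[I(A_j:M)-I(A_j:A_1\dots A_{j-1})\big]\ge m\big[I(Q_b:M)-\epsilon(r)^2\big].
\end{align}
Hence $I(Q_b:M)\le3\cdot10^{-5}$. Now split $P=ABE$, where $A$ is a cube centered at the origin, $B$ is the shell of width $r$ around it, and $AB\subset Q_b$. By (F1),
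\[
I(A:M|E)\le I(AB:M|E)=I(AB:M)\le I(Q_b:M).
\]
Adding $I(A:E)\le\epsilon(r)^2$, and repeating the argument with the layers exchanged, we obtain
\begin{equation}
I(A:EM)\le\delta^2,\qquad I(\bar A:\bar EP)\le\delta^2 .
\label{dec}
\end{equation}

(b) {\it There is a local test for the absence of excitations.} We claim that some operator $0\le\Pi\le1$ on $AB$ satisfies
\begin{equation}
\big\|\Pi O'\Psi-\Tr_A(\Psi_AO')\,\Psi\big\|\le2\delta\|O'\|
\label{test}
\end{equation}
for every $O'$ acting on $AEM$. The construction is the decoupling argument of approximate error correction \cite{qec}. Let $\phi$ purify $\Psi_A$ on $AA'$, and let $\zeta$ purify $\Psi_{EM}$ on $EME'$, with $A'$ a copy of $A$ and $E'$ a copy of $AB$. By Eq.~(\ref{dec}), (F2) and (F3), an isometry $V:B\to A'E'$ achieves $\|V\Psi-\phi\otimes\zeta\|\le\delta$. Put $\Pi=V^\dagger|\phi\rangle\langle\phi|V$ and $O''=\Tr_A(\Psi_AO')$. Both $O'$ and $O''$ commute with $V$, so
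\[
\Pi O'\Psi=V^\dagger|\phi\rangle\langle\phi|O'V\Psi\approx V^\dagger O''(\phi\otimes\zeta)\approx V^\dagger O''V\Psi=O''\Psi ,
\]
with an error of at most $\delta\|O'\|$ at each of the two steps. In the same way we obtain an operator $\Pi_M$ on $\bar A\bar B$ which obeys Eq.~(\ref{test}) with the layers exchanged.

(c) {\it The correlation can be amplified.} We construct operators $Y_k$ on the mirror cubes $\bar Q_{a_k}$, $a_k=(2k+1)r$, such that
\begin{equation}
\text{Re}\,\langle\Psi|(O-\langle O\rangle)Y_k|\Psi\rangle=g(O),\qquad
w_k\equiv\|Y_k\Psi\|\le2^{-k},\qquad\|Y_k\|\le7-6\cdot2^{-k}.
\label{ind}
\end{equation}
By Eq.~(\ref{mirror}) we may start with $Y_0=\bar O$. The variance of $O$ is at most 1, so the first condition implies $w_k\ge g$. Consequently Eq.~(\ref{ind}) can hold only for $k\le\log_2(1/g)$, and for these $k$ we have $a_k+2r\le b$.

Given $Y_k$, let $\eta=Y_k\Psi/w_k$. For an operator outside $\hat Q_{a_k+u}$, the expectations in $\eta$ and $\Psi$ differ by its covariance with $Y_k^\dagger Y_k/w_k^2$, which has norm at most $49/g^2$. Equation~(\ref{xi}) and (F2) then yield
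\begin{equation}
\|\eta_F-\Psi_F\|_1\le\epsilon(u)\qquad\text{for }F=\widehat{Q^c_{a_k+u}},\quad u\ge r .
\label{loc}
\end{equation}
Take $A=Q_{a_k+r}$ in steps (a) and (b). By Eq.~(\ref{loc}), (F2) and (F3) there is a unitary $U$ on $\hat A$ with
\begin{equation}
\|\eta-U\Psi\|\le\epsilon(r)^{1/2}\le\delta .
\label{uhl}
\end{equation}
The operator $X=\Tr_A(\Psi_AU)$ acts on $\bar A$ and has norm at most 1. Define
\begin{equation}
G=X\Pi_M-\Pi_MX^\dagger+\langle\Psi|X^\dagger|\Psi\rangle,\qquad Y_{k+1}=Y_k-w_kG .
\end{equation}
Here $G$ acts on $\bar Q_{a_{k+1}}$ and $\|G\|\le3$, so the third condition in Eq.~(\ref{ind}) is preserved. Up to a constant, $G$ is anti-Hermitian, and it commutes with $O$. Hence the first condition is preserved {\it exactly}. This is why a fixed accuracy $\delta$ suffices, however small $g$ may be.

For the second condition, Eqs.~(\ref{test}) and (\ref{uhl}) give $\|\Pi\eta-X\Psi\|\le3\delta$. The mirror version of Eq.~(\ref{test}), applied to $1$ and to $X^\dagger$, gives $\|G\Psi-X\Psi\|\le4\delta$. Therefore
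\begin{equation}
w_{k+1}=w_k\|\eta-G\Psi\|\le w_k\big(\|(1-\Pi)\eta\|+7\delta\big).
\end{equation}
If $\|(1-\Pi)\eta\|\le0.4$, then $w_{k+1}\le w_k/2$ and the induction continues. Since it must stop, there is a $k$ with $\|(1-\Pi)\eta\|>0.4$. We fix this $k$, together with its $\eta$, $U$, $\Pi$ and $A,B,E$. The expectation of $1-\Pi$ is at least $0.39^2$ in $U\Psi$, because $1-\Pi\ge(1-\Pi)^2$. In $\Psi$ it is at most $2\delta$, by Eq.~(\ref{test}) with $O'=1$. Thus
\begin{equation}
\langle1-\Pi\rangle_{U\Psi}-\langle1-\Pi\rangle_\Psi\ge1/8 .
\label{visible}
\end{equation}

(d) {\it The excitations cost little free energy.} For a state $\Phi$ of both layers, the excess free energy of the physical layer in units of $T$ is
\begin{equation}
\cD(\Phi)=D(\Phi_P\|\rho)=\ln Z+\sum_x\big[\beta\langle h_x\rangle_\Phi-\cS(x\,|\,\text{later sites})_\Phi\big],
\label{free}
\end{equation}
where the sites are ordered by nondecreasing $|x|$. Since $Y_k$ acts only on $M$, we have the operator inequality $\eta_P\le49g^{-2}\rho$. The logarithm is operator monotone, so $\cD(\eta)\le\ln(49/g^2)\le4\lambda$.

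We next compare $\eta$ with $U\Psi$. The term $x$ in Eq.~(\ref{free}) depends only on the reduced state on $|y|\ge|x|-1$. The two reduced states always differ by at most $2\epsilon(r)^{1/2}$ in trace norm, by Eq.~(\ref{uhl}). If $|x|=a_k+u+2$ with $u\ge r$, they differ by at most $\epsilon(u)$, by Eq.~(\ref{loc}) and because $U$ does not act there. Using (F4), $\xi\le b$ and Eq.~(\ref{choice}),
\begin{align}
|\cD(U\Psi)-\cD(\eta)|&\le\kappa(2+\beta W)\Big[b^d\epsilon(r)^{1/4}+\sum_{u\ge r}(b+u)^{d-1}\epsilon(u)^{1/2}\Big]\nonumber\\
&\le\kappa_1(2+\beta W)\,b^d\epsilon(r)^{1/4}\le1 .
\label{tail}
\end{align}
Hence $\cD(U\Psi)\le5\lambda$.

This cost is nearly additive. Let $\Phi$ arise from $\Psi$ by applying translates of $U$ in any set of the other cells. These act within $\hat E$. The energy change caused by $U$ is therefore the same in $\Phi$ as in $\Psi$. The change of $\cS(P)$ equals that of
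\[
\cS(A|BE)=\cS(A|B)-I(A:E|B),
\]
and the first term on the right also changes equally in both cases. The second term lies between 0 and $I(\hat A:\hat E|B)$. The latter is invariant under unitaries on $\hat A$ and on $\hat E$, so it can be evaluated in $\Psi$, where (F1) and Eq.~(\ref{dec}) give
\begin{equation}
I(\hat A:\hat E|B)=I(A:\hat E|B)+I(\bar A:\hat E|AB)\le I(A:EM)+I(\bar A:\bar EP)\le2\delta^2 .
\end{equation}
As $\cD(\Psi)=0$, it follows that $\cD(U\Phi)-\cD(\Phi)\le\cD(U\Psi)+4\delta^2\le6\lambda$. By induction, a state with $j$ excited cells has $\cD\le6\lambda j$.

(e) {\it A gas of excitations has a large entropy.} Excite each cell independently with probability $1/2$, and let $\tau$ be the averaged state of $P$. Convexity gives $D(\tau\|\rho)\le3\lambda m$. Now measure $\{\Pi,1-\Pi\}$ in every cell. The distribution of the outcome in a cell depends only on the choice made in that cell. By Eq.~(\ref{visible}) and (F2), the mutual information between this choice and this outcome is at least $\frac12(1/8)^2$. For independent choices these informations are superadditive, so Holevo's bound \cite{wilde} yields $\cS(\tau)\ge m/128$.

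Let $\rho'$ be the Gibbs state at $T'>T$. The variational principle at $T'$ and at $T$ gives
\begin{align*}
\langle H\rangle_{\rho'}-T'\cS(\rho')&\le\langle H\rangle_\tau-T'\cS(\tau),\\
\langle H\rangle_\tau-T\cS(\tau)&\le\langle H\rangle_{\rho'}-T\cS(\rho')+TD(\tau\|\rho).
\end{align*}
We add these inequalities and choose $T'=(1+768\lambda)T\le10^3\lambda T$. Then
\begin{equation}
\cS(\rho')\ge\cS(\tau)-\frac{T}{T'-T}D(\tau\|\rho)\ge\frac m{256}\ge\frac N{R^d},
\end{equation}
which proves Eq.~(\ref{main}).

We now draw the consequences for the spin response in the thermodynamic limit. Suppose that, at low $T$ and for arbitrarily large $L$, $\bar S_0$ is bounded below by some power of $T$, and that $\xi\le\text{const}\times T^{-1/z}\ln^p(W/T)$ with $p\ge0$ and $0<z\le\infty$. By Eq.~(\ref{gspin}), both $\lambda$ and $\Lambda$ are $O(\ln(W/T))$. Applying the theorem at a small multiple of $T/\ln(W/T)$ we find
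\begin{equation}
s(T)\ge\text{const}\times\frac{T^{d/z}}{[\ln(W/T)]^{d(2+p+1/z)}} .
\label{hyper}
\end{equation}
In particular, if the $\tanh$ law and a bounded $\xi$ persist in the planar $t$-$J$ model, then
\begin{equation}
s(T)\ge\text{const}/\ln^4(W/T).
\label{planar}
\end{equation}

The conductivity can be treated in the same way, although it is not a local quantity. Let $j_x$ be the current on the bond leaving $x$ in a fixed direction, so that $\|j_x\|\le t$ and $\langle j_x\rangle=0$. With $j=\sum_xj_x$ and $C(\omega)=N^{-1}\text{Re}\int_0^\infty dt'\,e^{i\omega t'}\langle j(t')j\rangle$, one has $\sigma=(1-e^{-\beta\omega})C(\omega)/\omega$. Let $C_0$ be the mean of $C(\omega)$ over $0<\omega<T$. Then
\begin{equation}
\sum_x\langle\Psi|j_x\bar j_0|\Psi\rangle=\frac1\pi\int_{-\infty}^\infty C(\omega)e^{-\beta\omega/2}d\omega\ge\frac{C_0T}3 ,
\end{equation}
since the integrand is even and nonnegative. Each term on the left is at most $t^2g(j_0/t)$, by the Schwarz inequality for the form (\ref{mirror}). It is also at most $\kappa t^2e^{-|x|/2\xi}$, by Eq.~(\ref{xi}) and (F2). Summing the geometric mean of the two bounds gives the first of the inequalities
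\begin{equation}
g(j_0/t)\ge\Big(\frac{C_0T}{\kappa t^2\xi^d}\Big)^2,\qquad
g(h_0/W)\ge\Big(\frac{cT^2}{\kappa W^2\xi^d}\Big)^2 .
\label{gcur}
\end{equation}
The second, with the specific heat $c=T\,ds/dT$, follows likewise from $cT^2=\sum_x[\langle\Psi|h_x\bar h_0|\Psi\rangle-\langle h_0\rangle^2]$. The squares and the powers of $\xi$ change $\lambda$ only by logarithms. Hence Eqs.~(\ref{hyper}) and (\ref{planar}) follow equally from a power-law lower bound on $C_0$ alone, or on $c$ alone.

If one writes $s\sim c\sim T^{(d-\theta)/z}$ \cite{hss}, with $z$ defined through $\xi$, Eq.~(\ref{hyper}) states that $\theta\ge0$. This is a quantum counterpart of Josephson's hyperscaling inequality \cite{jos}. It rules out $z=\infty$ with $s\propto T$, as in the holographic metal of Ref.~\cite{gr}, as the $T\to0$ limit of any lattice model in our class. It also constrains the MFL. Suppose a clean planar system has either form in Eq.~(\ref{jp}) together with $s\le\text{const}\times T\ln(W/T)$, the behavior reported at critical doping \cite{michon19}. Then Eq.~(\ref{main}) requires
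\begin{equation}
\xi\ge\text{const}\times T^{-1/2}/\ln^3(W/T).
\end{equation}
The long length need not be magnetic. It can be, for instance, the thermal length of a Fermi surface.

Three examples show that little can be gained in Eq.~(\ref{main}). (i) The power of $\xi$ is optimal. For free lattice fermions $\Psi$ is Gaussian, with a covariance matrix built from the Fermi function and from $1/\cosh(\beta\varepsilon/2)$ of the hopping matrix $\varepsilon$. Both are analytic for complex momenta in a strip of width $\propto T/W$, so the covariances decay on the length $O(\beta W)$. The trace distance of Gaussian states is at most the trace-norm distance of their covariance matrices \cite{bittel}, and (F4) then gives $\xi=O(\beta W\ln\beta W)$. A Dirac semimetal has $s\sim c\sim T^d$ and thus saturates Eq.~(\ref{hyper}) up to logarithms. (ii) The shift in temperature is needed. Independent spins with splitting $\Delta\gg T$ have $\xi=1$ and, for a transverse component, $\lambda\simeq\Delta/2T$. Their entropy reaches $R^{-d}$ only at a temperature of order $\lambda T/\ln\lambda$. (iii) Translation invariance is needed. Independent spins with uniformly distributed splittings obey the $\tanh$ law on average and have $\xi=1$, yet $s\propto T$. Theories built on quenched disorder \cite{patel} are therefore not constrained.

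It remains to go in the direction proposed in Ref.~\cite{jp}, from the entropy to the response. Let $s=s(T)$ and $R'=\kappa\,\xi s^{-1}\ln[\xi(2+1/s)]$. We claim that for $L\ge R'$ some even Hermitian $O$, with $\|O\|\le1$ and supported in a cube of side at most $R'$, has
\begin{equation}
g(O)\ge\exp(-\kappa R'^{\,d}).
\label{conv}
\end{equation}
The temperature enters only through $s$ and $\xi$.

To prove this, take now $r=\lceil K\xi\ln[\xi(2+1/s)]\rceil$, $a=\lceil(2d\ln\nu+3)r/s\rceil$ and $Q=Q_{a+r}$. Expand the entropy of each translate of $Q$ by the chain rule, in one fixed order of the sites, and bound each term from below by conditioning on all earlier sites. Summing over translates gives $\cS(Q)\ge s|Q|$. For large $K(d,\nu)$, Eq.~(\ref{xi}) and $|Q\setminus Q_a|\le dr|Q|/a$ give
\[
I(Q:Q^c)\le I(Q_a:Q^c)+2|Q\setminus Q_a|\ln\nu\le1+s|Q| .
\]
Since $\Psi$ is pure and $s|Q|\ge3$,
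\begin{equation}
I(Q:M)=2\cS(Q)-I(Q:Q^c)\ge s|Q|-1\ge2 .
\end{equation}
For fermions we dephase the parity of $Q$. This lowers $I$ by at most $\ln2$ and leaves only correlations between even operators. By (F4) the resulting state is at trace-norm distance at least $(\kappa|Q|)^{-2}$ from $\Psi_Q\otimes\Psi_M$. Expand the difference in a Hilbert--Schmidt orthonormal basis of even Hermitian operators on $Q$. There are at most $\nu^{2|Q|}$ of them, each with norm at most 1 and trace norm at most $\nu^{|Q|/2}$. One of them, $O$, therefore has covariance at least $\nu^{-5|Q|/2}(\kappa|Q|)^{-2}$ with a mirror operator of norm 1. By the Schwarz inequality this covariance is at most $g(O)^{1/2}$, and Eq.~(\ref{conv}) follows.

The static susceptibility of $O$ is at least $g(O)/T$, because the imaginary-time autocorrelation is smallest at $\beta/2$. A residual entropy with bounded $\xi$ thus implies a Curie law in some local channel. Together, Eqs.~(\ref{main}) and (\ref{conv}) give an equivalence whenever $\xi$ is bounded by a power of $\ln(W/T)$. In that case $1/s$ is bounded by such a power if and only if there are operators $O$ whose extent and whose $\ln[1/g(O)]$ are both so bounded.

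In conclusion, a homogeneous lattice system which keeps the universal charge or spin response down to low temperatures must have either a nearly extensive entropy or a long correlation length. The degeneracy observed in the doped $t$-$J$ model is, in this sense, a necessary companion of its anomalous dynamics. We have not shown that the model obeys Eq.~(\ref{jp}) or has bounded $\xi$, and our constants are too large for a comparison with data on small clusters. It remains open whether equal-time correlations suffice in Eq.~(\ref{xi}), and whether the logarithms in Eq.~(\ref{planar}) can be removed to give a strictly positive residual entropy.

\begin{thebibliography}{99}
\bibitem{keimer} B. Keimer {\it et al.}, Phys. Rev. Lett. {\bf 67}, 1930 (1991).
\bibitem{michon23} B. Michon {\it et al.}, Nat. Commun. {\bf 14}, 3033 (2023).
\bibitem{varma} C. M. Varma {\it et al.}, Phys. Rev. Lett. {\bf 63}, 1996 (1989).
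\bibitem{jp} J. Jakli\v c and P. Prelov\v sek, Phys. Rev. Lett. {\bf 75}, 1340 (1995); preprint IJS-TP-95/8.
\bibitem{pelz} M. Pelz, G. Kotliar, J. von Delft, and A. Gleis, arXiv:2605.15060.
\bibitem{heumen} E. van Heumen, M. Dressel, and S. Fratini, arXiv:2611.19195.
\bibitem{sy} S. Sachdev and J. Ye, Phys. Rev. Lett. {\bf 70}, 3339 (1993); O. Parcollet and A. Georges, Phys. Rev. B {\bf 59}, 5341 (1999).
\bibitem{cwbs} D. Chowdhury, Y. Werman, E. Berg, and T. Senthil, Phys. Rev. X {\bf 8}, 031024 (2018).
\bibitem{jensen} K. Jensen, S. Kachru, A. Karch, J. Polchinski, and E. Silverstein, Phys. Rev. D {\bf 84}, 126002 (2011).
\bibitem{bc} F. G. S. L. Brand\~ao and M. Cramer, arXiv:1409.5946; S. J. Garratt and D. A. Abanin, arXiv:2604.14143.
\bibitem{randeria} M. Randeria, N. Trivedi, A. Moreo, and R. T. Scalettar, Phys. Rev. Lett. {\bf 69}, 2001 (1992).
\bibitem{wolf} M. M. Wolf, F. Verstraete, M. B. Hastings, and J. I. Cirac, Phys. Rev. Lett. {\bf 100}, 070502 (2008).
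\bibitem{wilde} M. M. Wilde, {\it Quantum Information Theory}, 2nd ed. (Cambridge University Press, 2017).
\bibitem{af} R. Alicki and M. Fannes, J. Phys. A {\bf 37}, L55 (2004); A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).
\bibitem{am} H. Araki and H. Moriya, Rev. Math. Phys. {\bf 15}, 93 (2003).
\bibitem{qec} B. Schumacher and M. D. Westmoreland, Quantum Inf. Process. {\bf 1}, 5 (2002); S. T. Flammia, J. Haah, M. J. Kastoryano, and I. H. Kim, Quantum {\bf 1}, 4 (2017).
\bibitem{hss} L. Huijse, S. Sachdev, and B. Swingle, Phys. Rev. B {\bf 85}, 035121 (2012).
\bibitem{jos} B. D. Josephson, Proc. Phys. Soc. {\bf 92}, 269 (1967); A. D. Sokal, J. Stat. Phys. {\bf 25}, 51 (1981).
\bibitem{gr} S. S. Gubser and F. D. Rocha, Phys. Rev. D {\bf 81}, 046001 (2010).
\bibitem{michon19} B. Michon {\it et al.}, Nature {\bf 567}, 218 (2019).
\bibitem{bittel} L. Bittel, A. A. Mele, J. Eisert, and L. Leone, arXiv:2409.17953.
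\bibitem{patel} A. A. Patel, H. Guo, I. Esterlis, and S. Sachdev, Science {\bf 381}, 790 (2023).
\end{thebibliography}

\end{document}
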